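# A Schoen theorem for minimal surfaces in $M\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any Hadamard surface of pinched negative curvature. We classify the complete connected minimal surfaces immersed in $M\times\mathbb R$ with two ends, each asymptotic to a vertical plane. Such a surface is an embedded annulus of total curvature $-4\pi$. Two given planes are spanned by one exactly when a Jenkins–Serrin inequality holds, and it is then unique up to vertical translation. No symmetry of $M$ is assumed.

## 1. Introduction

In 1983, R. Schoen [Sc] characterized the catenoid as the only complete connected minimal surface in $\mathbb R^3$ with finite total curvature and two embedded ends. The corresponding theory in $\mathbb H^2\times\mathbb R$ was started by L. Hauswirth and H. Rosenberg [HR]. J. Pyo [Py] and F. Morabito and M. Rodríguez [MR] found the *horizontal catenoids*, which are annuli asymptotic to two vertical planes. L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana [HNST] proved that no other connected surface of finite total curvature has exactly two such ends.

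These results rest on the symmetries of the ambient space. The genus is controlled by Alexandrov reflection in several families of planes, and the horizontal catenoids are constructed and recognized by conjugation.

Now let $M$ be a smooth, complete, simply connected surface with curvature
$$-b^2\le K\le -a^2<0 .$$
J. A. Gálvez and H. Rosenberg [GR] constructed ideal Scherk graphs in $M\times\mathbb R$, and R. Ponte [Po] extended the total curvature formula of [HR] to this setting. In general, the only isometries of $M\times\mathbb R$ are vertical translations and reflections in slices, and conjugate surfaces do not exist. We show that the whole classification holds nevertheless.

Let $(\sigma,r)$ be Fermi coordinates about a geodesic $\gamma$, where $r$ is the signed distance. An end is *asymptotic to $\gamma\times\mathbb R$* if, up to a compact part, it is a graph
$$r=u(\sigma,t),\qquad \sigma^2+t^2\ge R^2,\qquad |u|+|Du|\to0\ \text{ at infinity}.$$
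In $\mathbb H^2\times\mathbb R$, the planar ends of finite total curvature have this form [HNST, HMR]. A connected immersed minimal surface without boundary *spans* $\gamma_1$ and $\gamma_2$ if it is the union of a compact set and two ends $E_1,E_2$, with $E_i$ asymptotic to $\gamma_i\times\mathbb R$.

Two disjoint geodesics bound an open strip $S$. We parametrize them by arc length and orient them as the boundary of $S$. We call them *ultraparallel* if they also have no common ideal point. In that case we set
$$\delta(\gamma_1,\gamma_2)=\lim_{L\to\infty}\Big[4L-d\big(\gamma_1(L),\gamma_2(-L)\big)-d\big(\gamma_2(L),\gamma_1(-L)\big)\Big].$$
This is the Jenkins–Serrin alternating sum of the sides of the ideal quadrilateral determined by $\gamma_1$ and $\gamma_2$.

**Main Theorem.** *Let $\gamma_1,\gamma_2$ be any two complete geodesics of $M$.*

1. *A minimal surface spanning $\gamma_1$ and $\gamma_2$ is an embedded annulus of total curvature $-4\pi$. It is symmetric about a slice, and each half is a vertical graph.*
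2. *Such a surface exists if and only if $\gamma_1,\gamma_2$ are ultraparallel and $\delta(\gamma_1,\gamma_2)>0$.*
3. *It is unique up to vertical translation.*

For geodesics of $\mathbb H^2$ at distance $d$, one has $\delta=-4\log\sinh(d/2)$. Thus we recover the horizontal catenoids, their range $0<d<2\log(1+\sqrt2)$, and the theorem of [HNST].

The proof has three parts. The genus is excluded by an inequality for harmonic measure at the critical points of the height function (Lemma 3.3). Existence follows from a sign change in a one-parameter family of harmonic maps. Uniqueness follows by removing a horizontal slab from one solution and inserting one into another.

Several ingredients are adapted from earlier work. The reflection in slices is Schoen's method, carried out in $\mathbb H^2\times\mathbb R$ in [HNST] and [HMR, Theorem 6]. Euclidean bigraphs and the related exceptional domains were studied by function theory in [Tr, EL]. Exhaustion is a standard way to build harmonic maps of infinite energy [Wo]. For maps into $\mathbb H^2$, and a comparison with horizontal catenoids, see [LLX]. Lemma 4.2 uses the familiar convexity of angular energy on a neck [Pa], and Lemma 4.3 is a version of Minsky's estimate [Mi]. We do not treat ends of higher degree, or spaces without a horizontal reflection such as $\widetilde{\mathrm{PSL}}_2(\mathbb R)$, where annuli were constructed in [CHN].

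Section 2 concerns harmonic maps and ends. Section 3 proves assertion (1) and the necessity in (2). Section 4 proves existence and uniqueness. The Appendix collects the geometry of $M$ that we use.

## 2. Harmonic maps and minimal ends in $M\times\mathbb R$

We use the following classical facts about harmonic maps $F$ from a Riemann surface to $M$ (see [Ha, SY]).

- **(H1)** On a compact bordered surface, the Dirichlet problem has a unique solution, and it minimizes $\int|dF|^2$.
- **(H2)** Convex functions pull back to subharmonic functions, and $|dF|^2$ is subharmonic in any flat coordinate. Hence energy bounds give interior gradient bounds, and locally bounded sequences of harmonic maps subconverge smoothly.
- **(H3)** The distance between two harmonic maps is subharmonic. If it is a positive constant, both maps take values in a geodesic.

In a coordinate $\zeta=x+iy$, the Hopf differential of $F$ is $\phi\,d\zeta^2$, where
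$$\phi=|F_x|^2-|F_y|^2-2i\langle F_x,F_y\rangle$$
is holomorphic. Away from the zeros of $\phi$, define $\omega$ by
$$|dF|^2=|\phi|\cosh2\omega,\qquad \operatorname{Jac}F=|\phi|\sinh\omega\cosh\omega .$$
The Bochner formula [SY] reads
$$\Delta\omega=-K(F)\,|\phi|\sinh\omega\cosh\omega. \tag{2.1}$$
In particular, $|\omega|$ is subharmonic.

If $W=s+it$ is holomorphic, then $(F,t)$ is conformal, and hence minimal, exactly when $\phi\,d\zeta^2=dW^2$. In that case
$$|F_s|=\cosh\omega,\qquad |F_t|=|\sinh\omega|,\qquad F_s\perp F_t, \tag{2.2}$$
and the vertical component $\nu$ of the unit normal satisfies $|\nu|=\tanh|\omega|$.

We normalize Green functions by $G(z,z_0)\sim-\log|z-z_0|$.

**Lemma 2.1.** *Let $A$ be a compact bordered Riemann surface and let $B\subset\partial A$ be finite. Let $F$ be harmonic on the double of $A$ minus $B$, and invariant under the reflection. Suppose that its Hopf differential has no zeros on $\partial A\setminus B$ and has finitely many interior zeros $z_j$, listed with multiplicity. Suppose also that $\omega$ is bounded near $B$. Then $\omega=0$ on $\partial A\setminus B$ and*
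$$|\omega|\le\tfrac12\sum_jG(\cdot,z_j).$$
*Moreover, the image of a boundary arc $I\subset\partial A\setminus B$ has total absolute curvature $\int_I|\partial_n\omega|$.*

*Proof.* Take a coordinate in which the boundary is $y=0$. There $F_y=0$, so $\omega=0$ and $\phi=|F_x|^2$. Differentiating the Jacobian and using harmonicity gives
$$\phi\,\omega_y=F_x\wedge\nabla_yF_y=-F_x\wedge\nabla_xF_x .$$
So the geodesic curvature $k$ of the image satisfies $|k||F_x|=|\omega_y|$.

Since $e^{2|\omega|}\le2|dF|^2/|\phi|$, the subharmonic function $|\omega|-\frac12\sum G(\cdot,z_j)$ is bounded above. It vanishes on $\partial A\setminus B$, so it is nonpositive. ∎

In Fermi coordinates the metric of $M$ is $dr^2+J^2d\sigma^2$. The function $J$ is estimated in (5.1).

**Lemma 2.2.** *There is $\varepsilon>0$ with the following property. Let $r=u(\sigma,t)$ and $r=\tilde u(\sigma,t)$ be minimal graphs over an open set $D\subset\mathbb R^2$, continuous on $\overline D$ and with $C^1$ norms at most $\varepsilon$. If $u\le\tilde u$ on $\partial D$, then $u\le\tilde u$ on $D$.*

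*Proof.* The area integrand is $\sqrt{J^2(1+u_t^2)+u_\sigma^2}$. Its Hessian in $(u,u_\sigma,u_t)$ is $\operatorname{diag}(-K,1,1)+O(\varepsilon)$, which is uniformly positive for small $\varepsilon$.

Put $w=(u-\tilde u)_+$ and $\chi=e^{-\mu\sqrt{\sigma^2+t^2}}$. Testing the difference of the two Euler–Lagrange equations with $\chi w\in H^1_0(D)$ gives
$$\int\chi\,(w^2+|Dw|^2)\le C\mu\int\chi\,(w^2+|Dw|^2).$$
For small $\mu>0$, this forces $w=0$. ∎

Given $F$, we write $r$ and $\sigma$ also for $r\circ F$ and $\sigma\circ F$, and we put $v=\sigma-s$. We call $F$ *tame* on $\{|W|\ge R\}$ if, for some constants $c\in\mathbb R$ and $C,\mu>0$,
$$|r|+|\nabla r|+|v-c|+|\nabla v|\le Ce^{-\mu|W|}.$$

**Lemma 2.3.** *Let $(F,t)$ be conformal and minimal on $\{|W|\ge R\}$. Suppose that $|dF|$ is bounded, and that $r\to0$ and $\sigma_s\to1$ at infinity. Then $F$ is tame.*

*Proof.* Harmonicity gives
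$$\Delta r=JJ_r|\nabla\sigma|^2. \tag{2.3}$$
By (5.1), near infinity the right side is $qr$, with $q$ between two positive constants. Comparison with $Ce^{-\mu|W|}$ shows that $r$ decays exponentially. The gradient estimate for the Poisson equation gives the same for $\nabla r$.

Conformality means
$$J^2\sigma_s\sigma_t=-r_sr_t,\qquad J^2\sigma_s^2=1+r_t^2-r_s^2+J^2\sigma_t^2 .$$
So $\nabla v$ decays exponentially, and $v$ converges exponentially to a constant. ∎

## 3. Complete minimal surfaces with two planar ends

Throughout this section, $\Sigma$ spans $\gamma_1$ and $\gamma_2$.

**Proposition 3.1.** *The surface $\Sigma$ is embedded, the geodesics are disjoint, and $\Sigma\subset S\times\mathbb R$.*

*Proof.* Let $\rho$ be the distance to a point of $\Sigma$ with $n$ preimages. The area of $\Sigma\cap\{\rho<L\}$ is $2\pi L^2+o(L^2)$. Since $M\times\mathbb R$ is a Hadamard manifold, the monotonicity formula gives
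$$n+\frac1\pi\int_\Sigma\frac{|\nabla^\perp\rho|^2}{\rho^2}\le2 .$$
If $n\ge2$, then $\nabla\rho$ is tangent to $\Sigma$. The proper function $\rho^2$ then has two nondegenerate minima on $\Sigma$ and no other critical point. This is impossible on a connected surface, so $\Sigma$ is embedded.

If the geodesics crossed, the ends would intersect. If they coincided, the subharmonic function $|r|$ would vanish on $\Sigma$, and the ends would coincide. So the geodesics are disjoint.

The distance to $\overline S\times\mathbb R$ is subharmonic on $\Sigma$ and tends to zero, so it vanishes. The strong maximum principle then gives $\Sigma\subset S\times\mathbb R$. ∎

**Proposition 3.2.** *After a vertical translation, $\Sigma$ is symmetric about $\{t=0\}$. The part $\Sigma\cap\{t\ge0\}$ projects injectively to $M$, and $\nu\ne0$ where $t>0$.*

*Proof.* Choose $r_i>0$ on $S$. Then $E_i$ is the graph of a function $u_i>0$. We take $R$ large enough that Lemma 2.2 applies to the $u_i$.

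**Claim 1.** *For large $R$, the sets $V_i=\{0\le r_i<u_i(\sigma_i,t),\ \sigma_i^2+t^2\ge R^2\}$ are disjoint from $\Sigma$.*

The boundary of $V_1$ lies in the union of $E_1$, $\gamma_1\times\mathbb R$ and a compact set. A sufficiently far subend of $E_2$ is connected and misses this boundary. It is not contained in $V_1$, since it approaches $\{\gamma_2(0)\}\times\mathbb R$ as $t\to\infty$. Hence $V_1\cap\Sigma$ is bounded, and it suffices to enlarge $R$. The same argument applies to $V_2$.

The complement of $\Sigma$ has two components. Let $\mathcal R$ be the one containing $\gamma_1\times\mathbb R$. For large $|t|$, a fixed segment from $\gamma_1$ to $\gamma_2$, placed at height $t$, crosses $\Sigma$ exactly twice. It follows that $\mathcal R$ contains both planes and both sets $V_i$. Any compact subset of $S$, placed at such heights, eventually misses $\Sigma$. Therefore
$$(p,t)\notin\overline{\mathcal R}\qquad\text{for each }p\in S\text{ and all large }|t|. \tag{3.1}$$

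Let $q^\lambda$ be the reflection of a point $q$ in $\{t=\lambda\}$. Call $\lambda$ *admissible* if

- (a) $q^\lambda\in\overline{\mathcal R}$ for all $q\in\Sigma\cap\{t>\lambda\}$;
- (b) $u_i(\sigma,t)\le u_i(\sigma,2\lambda-t)$ whenever $t>\lambda$ and both sides are defined.

Put
$$D_\lambda=\{t>\lambda,\ \sigma^2+t^2>R^2,\ \sigma^2+(2\lambda-t)^2>R^2\}.$$
By Lemma 2.2, condition (b) holds once it holds on the circular part of $\partial D_\lambda$. By Claim 1, it then implies (a) for the points of the ends lying over $D_\lambda$. So admissibility needs to be checked only on a bounded set.

For large $\lambda$, the points to be checked lie on the ends, over $\{\sigma^2+(2\lambda-t)^2\le R^2\}$. There $u_i\to0$ uniformly as $\lambda\to\infty$, while $\Sigma$ has positive distance from compact subsets of the two planes. So all large $\lambda$ are admissible. By (3.1), very negative $\lambda$ are not. Admissibility is a closed condition, so we may assume that $[0,\infty)$ is the maximal half-line of admissible values.

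Orient $\Sigma$ out of $\mathcal R$. Condition (a) gives $\nu\ge0$ on $\Sigma\cap\{t>0\}$. Since $\nu$ is a Jacobi function, on each component it is positive or identically zero. In the second case $\Sigma$ would contain a vertical half-line, contrary to (3.1). So $\nu>0$ there.

Suppose that $(p,t),(p,t')\in\Sigma$ with $0\le t'<t$. Near $(p,t)$ the surface is a vertical graph. Applying (a) to this graph for all $\lambda\ge0$ puts a whole neighborhood of $(p,t')$ in $\overline{\mathcal R}$, which is absurd. This proves injectivity.

**Claim 2.** *$\Sigma$ is symmetric about $\{t=0\}$.*

Suppose not. The maximum principle and unique continuation give $q^0\in\mathcal R$ for all $q\in\Sigma\cap\{t>0\}$. In particular, (b) is strict for $\lambda=0$. The boundary maximum principle gives $\nu>0$ on $\Sigma\cap\{t=0\}$, and so $\partial_tu_i(\sigma,0)<0$.

By compactness, (a) and (b) persist on any given bounded set for slightly negative $\lambda$. These $\lambda$ are therefore admissible, which contradicts maximality. ∎

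The next lemma takes the place of the vertical reflections.

**Lemma 3.3.** *Let $A$ be a compact bordered Riemann surface of genus zero, with boundary components $C_0,\dots,C_g$. Let $h=h_1+h_2$, where $h_1,h_2$ are positive multiples of the Poisson kernels at distinct points $p_1,p_2\in C_0$. Then $h$ has $g+1$ critical points $z_0,\dots,z_g$, counted with multiplicity, and all are interior. If $g\ge1$ and $\psi$ is the harmonic measure of $C_1\cup\dots\cup C_g$, then*
$$\sum_{j=0}^g\psi(z_j)<g .$$

*Proof.* The double of $A$ has genus $g$. The form $\alpha_i=\partial h_i$ extends to it meromorphically, and its only pole is a double pole at $p_i$. By the Hopf lemma, $\alpha_i$ has no zeros on $\partial A$. The meromorphic function $f=-\alpha_1/\alpha_2$ maps $\partial A$ into $[-\infty,0]$, with $f(p_1)=-\infty$ and $f(p_2)=0$.

For $\tau\in U=\mathbb C\setminus(-\infty,0]$, the form $\alpha_1+\tau\alpha_2$ has $2g+2$ zeros on the double and none on $\partial A$. For $\tau=1$, half of them lie in $A$ by symmetry. By continuity, the same holds for all $\tau\in U$. Call these zeros $z_j(\tau)$ and set
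$$T(\tau)=\sum_{j=0}^g\psi(z_j(\tau)).$$
This is a bounded harmonic function on $U$. Indeed, locally $\psi$ is the real part of a holomorphic function, and the sum of such a function over a cluster of zeros is holomorphic in $\tau$.

Let $\tau_*<0$ be a regular value of $f$. As we go around $C_0$, the function $f$ passes through $\tau_*$ at least once increasing and at least once decreasing. Near one of these two points, $f$ maps the interior of $A$ onto an upper half-neighborhood of $\tau_*$. Near the other, it maps it onto a lower half-neighborhood.

So whenever $\tau\in U$ is close to $\tau_*$, some $z_j(\tau)$ is close to $C_0$, where $\psi=0$. The remaining $g$ terms are at most $1$. Thus $\limsup T\le g$ at all but finitely many boundary points of $U$, and therefore $T\le g$.

As $\tau\to0$, one zero tends to $p_2$, and the others tend to the $g$ interior zeros of $\alpha_1$. So if $g\ge1$, then $T$ is not identically $g$. The strong maximum principle gives $T(1)<g$. ∎

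**Notation.** Let $Z=\mathbb C/2\pi i\mathbb Z$, with coordinate $\zeta=x+iy$. For $\ell>0$, let $Z_\ell$ denote $Z$ equipped with the function
$$W=s+it=\ell\sinh\zeta .$$
This is a double cover of $\mathbb C$ branched over $\pm i\ell$. Each of the sheets $P_1=\{x>0\}$ and $P_2=\{x<0\}$ maps bijectively onto $\mathbb C\setminus[-i\ell,i\ell]$. On $P_i$ we always use the Fermi coordinates of $\gamma_i$.

**Theorem 3.4.** *For some $\ell>0$, the surface $\Sigma$ has a conformal parametrization $(F,t):Z_\ell\to M\times\mathbb R$ with $F$ tame on both ends. Its total curvature is $-4\pi$. The geodesics are ultraparallel and $\delta(\gamma_1,\gamma_2)>0$.*

*Proof.* Each end is bi-Lipschitz to the exterior of a disk, so it is conformally a punctured disk. Adding the punctures $p_1,p_2$ to $\Sigma\cap\{t\ge0\}$ gives a compact connected bordered surface $A$. It has genus zero by Proposition 3.2.

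Each end contains two half-curves of $\Sigma\cap\{t=0\}$. A component of this set with both half-curves in one end would separate $\gamma_1$ from $\gamma_2$ in $M$. This is impossible, because the projection of $\Sigma\cap\{t>0\}$ is connected, misses that component, and accumulates on both geodesics. So there are two noncompact components $\Gamma_1,\Gamma_2$, and each joins the two ends.

By Claim 1 above, the four half-curves have the same cyclic order as the ends of the geodesics. Since $\Gamma_1$ and $\Gamma_2$ are disjoint, we may label them so that $\Gamma_1$ runs from $\gamma_2(-\infty)$ to $\gamma_1(+\infty)$, and $\Gamma_2$ from $\gamma_1(-\infty)$ to $\gamma_2(+\infty)$. Together with $p_1,p_2$, they form one boundary component $C_0$ of $A$. Let $C_1,\dots,C_g$ be the others.

The height function is positive and harmonic inside $A$, vanishes on $\partial A\setminus\{p_1,p_2\}$, and is unbounded at both $p_i$. So it has the form required in Lemma 3.3. Let $F$ be the projection to $M$. Its Hopf differential vanishes at the critical points $z_j$ of the height, with twice their multiplicity. Also $\omega\to0$ at the punctures. Lemma 2.1 gives
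$$|\omega|\le\sum_jG(\cdot,z_j).$$

Suppose that $g\ge1$. For $i\ge1$, the Jordan curve $F(C_i)$ bounds a disk in $M$. By Gauss–Bonnet, its total absolute curvature is at least $2\pi$. With $n$ the inner normal, Lemmas 2.1 and 3.3 give
$$2\pi g\le\sum_{i\ge1}\int_{C_i}|\partial_n\omega|\le\sum_j\sum_{i\ge1}\int_{C_i}\partial_nG(\cdot,z_j)=2\pi\sum_j\psi(z_j)<2\pi g .$$
Hence $g=0$.

Identify $A\setminus\{p_1,p_2\}$ with the strip $0\le y\le\pi$, so that $p_1$ is at $x=+\infty$ and $\Gamma_1$ is $\{y=0\}$. We reverse the orientation if necessary. After a translation in $x$, the height is $\ell\cosh x\sin y$ for some $\ell>0$. So $\Sigma=Z_\ell$.

On the ends, (2.2) and the $C^1$ asymptotics give $|\sigma_s|\to1$. The sign is positive by our choice of $\Gamma_1$. By Lemma 2.3, $F$ is tame, with constants $c_1,c_2$.

Now $\omega$ decays exponentially, and by (2.1) so does $\nabla\omega$. The induced metric is $\cosh^2\omega\,|dW|^2$, and its curvature is nonpositive. Gauss–Bonnet on the annuli $\{|W|\le L\}$ gives total curvature $-4\pi$.

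Inside the strip, $|\omega|$ is positive and not harmonic. Applying the Hopf lemma to $|\omega|$ and to $G(\cdot,i\pi/2)-|\omega|$ gives
$$0<|\partial_n\omega|<\partial_nG(\cdot,i\pi/2)$$
on the boundary. So each $\Gamma_j$ has total absolute curvature strictly between $0$ and $\pi$. By (2.2), $s$ is arc length on $\Gamma_j$. Tameness and Proposition 5.1(2) show that the two ideal endpoints of $\Gamma_j$ are distinct. So the geodesics are ultraparallel.

Finally, the arc $|s|\le L$ of $\Gamma_j$ has length $2L$. Since $\Gamma_j$ is not a geodesic, this length exceeds the distance between the endpoints by at least a fixed positive amount for large $L$. The four endpoints are within $o(1)$ of the points $\gamma_i(\pm L+c_i)$. Since $\delta$ does not depend on the origins of the geodesics (Section 5), we get $\delta>0$. ∎

## 4. Existence and uniqueness

Let $\gamma_1,\gamma_2$ be ultraparallel.

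**Proposition 4.1.** *For each $\ell>0$, there is a unique harmonic map $F_\ell:Z_\ell\to M$ such that $d(F_\ell,\gamma_i(s))$ is bounded on $P_i$ for $i=1,2$. It satisfies $F_\ell(\bar\zeta)=F_\ell(\zeta)$. On each end, $|dF_\ell|$ is bounded with respect to $|dW|^2$, $r\to0$, and $\nabla v\in L^2$. The Hopf differential is*
$$dW^2+\kappa(\ell)\,d\zeta^2=\big(\ell^2\cosh^2\zeta+\kappa(\ell)\big)\,d\zeta^2,$$
*where $\kappa$ is real and continuous in $\ell$.*

*Proof.* The distance between two such maps is bounded and subharmonic on the parabolic surface $Z$, so it is constant. Their images do not lie in a geodesic, so the constant is zero by (H3). This gives uniqueness, and hence the symmetry.

For existence, fix $\Lambda\ge\ell$. Put $N_0=\{|W|\le2\Lambda\}$ and $N_i=P_i\cap\{|W|\ge2\Lambda\}$. For large $L$, let $F$ be the harmonic map on $\{|W|\le L\}$ with boundary values $\gamma_i(s)$. On $N_i$, define
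$$e=|dF|^2-1-2v_s=|\nabla r|^2+(J^2-1)|\nabla\sigma|^2+|\nabla v|^2 .$$
Then
$$e\ge1-J^{-2}\ge\tanh^2(ar),\qquad |dF|^2\le2e+2 . \tag{4.1}$$

Since $v=0$ on $|W|=L$, Stokes' theorem and the trace and Poincaré inequalities give
$$\Big|\int_{N_i}v_s\Big|=\Big|\oint_{|W|=2\Lambda}v\,dt\Big|\le C\Big(\int_{N_i}e\Big)^{1/2}.$$
Here integrals are restricted to $|W|\le L$. Compare $F$ with a map that is constant on $\{|W|\le\Lambda\}$, equals $\gamma_i(s)$ on $N_i$, and interpolates in a fixed way in between. By (H1) and the last inequality,
$$\int_{N_0}|dF|^2+\int_{N_1\cup N_2}e\le C . \tag{4.2}$$

By (H2) and (4.1), $|dF|\le C$ on $\{2\Lambda\le|W|\le L-\Lambda\}$. By (4.1) and (4.2), a fixed large annulus in $N_i$ contains a point where $\tanh^2(ar)\le\frac12$. Hence
$$d(F,\gamma_i)\le C\quad\text{on }\partial N_i . \tag{4.3}$$
So far, the constants depend on $\Lambda$ but not on $L$ or on $\ell\le\Lambda$.

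Suppose also that $\ell\ge\ell_0>0$. The gradient estimate in the coordinate $\zeta$ then bounds the diameter of $F(N_0)$. The points within a given distance of both geodesics form a compact set, so by (4.3), $F(N_0)$ lies in a fixed compact set. By (H3) and the maximum principle, $d(F,\gamma_i(s))$ is uniformly bounded on $P_i$.

Letting $L\to\infty$ produces $F_\ell$, which satisfies the same estimates. These are uniform for $\ell\in[\ell_0,\Lambda]$, so uniqueness implies that $F_\ell$ depends continuously on $\ell$ in $C^\infty_{\rm loc}(Z)$. On the ends, $r$ is Lipschitz and $\tanh^2(ar)$ is integrable, so $r\to0$.

In the coordinate $W$, the coefficient of the Hopf differential is $4r_W^2+4J^2\sigma_W^2$. It differs from $1$ by at most $e+2\sqrt e\le C\sqrt e$. The difference is holomorphic and square integrable near infinity, so it is $O(W^{-2})$. Thus the Hopf differential minus $dW^2$ is a bounded holomorphic multiple of $d\zeta^2$ on $Z$. The multiple is a constant $\kappa(\ell)$, which is real by symmetry. ∎

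We must find a zero of $\kappa$.

**Lemma 4.2.** *For small $\ell$, we have $\kappa(\ell)>0$.*

*Proof.* Suppose that $\kappa\le0$ along a sequence $\ell\to0$, and take $\Lambda=1$. Write $F=F_\ell$ and $\Theta(x)=\int_0^{2\pi}|F_y|^2dy$. Integrating $\operatorname{Re}\phi$ over a circle gives
$$\int_0^{2\pi}|F_x|^2dy\le\Theta+\pi\ell^2. \tag{4.4}$$
Harmonicity and $K\le0$ give $\Theta''\ge2\int|\nabla_yF_y|^2dy$.

Let $\rho$ be the distance to a point of the closed curve $F(x,\cdot)$. On this curve, $\rho\le\frac12\sqrt{2\pi\Theta}$. Since the Hessian of $\rho^2/2$ dominates the metric,
$$\Theta\le\int\rho\,|\nabla_yF_y|\,dy\le\pi\sqrt\Theta\,\|\nabla_yF_y\|_{L^2}.$$
Thus $\Theta''\ge2\Theta/\pi^2$, and $\Theta$ decays exponentially towards the middle of any interval.

For $\varepsilon\in(0,2]$, define $X$ by $\ell\sinh X=\varepsilon$. Then $\ell X\to0$ as $\ell\to0$. The decay of $\Theta$ and (4.4) give
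$$\operatorname{diam}F(\{|x|\le X\})\le C_0\Big(\max_\pm\sqrt{\Theta(\pm X)}+\ell X\Big), \tag{4.5}$$
where $C_0$ is an absolute constant.

Take first $\varepsilon=2$. Then $\{|x|\le X\}$ contains $N_0$, and $\Theta(\pm X)$ is bounded. By (4.5) and (4.3), $F(N_0)$ stays in a compact set. By (H3) and parabolicity of the ends, $d(F,\gamma_i(s))$ is bounded on $P_i$ uniformly along the sequence.

A subsequence therefore converges on each sheet to a harmonic map defined on $\{W\ne0\}$. For this limit, $|r|$ is bounded and subharmonic, hence constant. The constant is zero by (4.1) and (4.2). Then $v$ is bounded and harmonic, hence constant. So the limit is $\gamma_i(s+c_i)$.

For any fixed $\varepsilon$, it follows that $\Theta(\pm X)\to\pi\varepsilon^2$. Now (4.5) gives $d(\gamma_1,\gamma_2)\le C_0\sqrt\pi\,\varepsilon$, which is false for small $\varepsilon$. ∎

**Lemma 4.3.** *If $\delta(\gamma_1,\gamma_2)>0$, then $\kappa(\ell)<0$ for large $\ell$.*

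*Proof.* Suppose that $\kappa(\ell)\ge0$. In the strip $0\le y\le\pi$, the function $\phi=\ell^2\cosh^2\zeta+\kappa$ has two zeros, both on $y=\pi/2$. By Lemma 2.1, $|\omega|$ decays exponentially in $x$, and
$$f(y):=\int_{\mathbb R}|\omega(x,y)|\,dx\le\pi y\qquad(0\le y\le\pi/4).$$

For these $y$ we have $\operatorname{Re}\phi\ge\ell^2/2$. So (2.1) gives $f''\ge m^2f$ in the weak sense, with $m=a\ell/\sqrt2$. Therefore
$$f(y)\le\frac{\pi^2}4\,\frac{\sinh(my)}{\sinh(m\pi/4)} .$$
Divide by $y$ and let $y\to0$. By Fatou's lemma and Lemma 2.1, the curve $F_\ell(\{y=0\})$ has total absolute curvature at most
$$\eta(\ell)=\frac{\pi^2m}{4\sinh(m\pi/4)},$$
which tends to zero as $\ell\to\infty$. The same bound holds for $F_\ell(\{y=\pi\})$.

On these curves, $|F_x|=\sqrt\phi\ge\ell\cosh x$. So their arcs $|s|\le L$ have length at least $2L$. For large $\ell$, Proposition 5.1(1) shows that the endpoints of each arc are at distance at least $2L-\eta(\ell)/a$.

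On each end, $v$ is bounded and has finite Dirichlet integral. So there are radii $L_n\to\infty$ such that $v$ converges uniformly to a constant $c_i$ on $P_i\cap\{|W|=L_n\}$, for both $i$. Since $r\to0$, the four endpoints are within $o(1)$ of the points $\gamma_i(\pm L_n+c_i)$. Hence $\delta\le2\eta(\ell)/a$, which is false for large $\ell$. ∎

**Proof of the Main Theorem.** Section 3 gives assertion (1) and the necessity in (2).

**Claim 1.** *If $\delta>0$, some minimal surface spans $\gamma_1$ and $\gamma_2$.*

By Lemmas 4.2 and 4.3, there is an $\ell$ with $\kappa(\ell)=0$. Then $(F_\ell,t)$ is conformal and harmonic. It can branch only at $\zeta=\pm i\pi/2$, and by symmetry it branches at both points or at neither.

If it branched, then $|dF_\ell|^2/|\phi|$ would be bounded near these points. So $|\omega|$ would be bounded and subharmonic on a parabolic surface, and hence identically zero. By (2.2), $\partial_tF_\ell=0$. Since $r\to0$, this forces $F_\ell(P_i)\subset\gamma_i$ for both $i$, contrary to the connectedness of $Z$. So $(F_\ell,t)$ is an immersion.

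On the ends, (2.3) gives $\nabla r\to0$, and Lemma 2.1 gives $\omega\to0$. By (2.2), $|\sigma_s|\to1$, and the sign is positive because $v$ is bounded. So $F_\ell$ is tame by Lemma 2.3. The map $(s,t)\mapsto(\sigma,t)$ is then $C^1$-asymptotic to a translation, and each end is a graph asymptotic to its plane.

It remains to prove (3). Let $\hat F:Z_\ell\to M$ be locally Lipschitz and tame on both ends. Its renormalized energy
$$I(\hat F)=\int_{Z_\ell}\big(|d\hat F|^2-1\big)\,ds\,dt$$
converges absolutely.

**Claim 2.** *If $F_\ell$ is tame, then $I(F_\ell)\le I(\hat F)$ for every such $\hat F$.*

Let $\chi=\log(|W|/L)/\log L$. Form a map that equals $\hat F$ on $\{|W|\le L\}$ and $F_\ell$ on $\{|W|\ge L^2\}$. On the two annuli in between, interpolate their Fermi coordinates with weights $1-\chi$ and $\chi$.

On these annuli the integrand is $e+2v_s$. We have $\int\chi_s=0$ and $\int|\nabla\chi|^2=2\pi/\log L$ on each of them. By tameness, their contribution therefore tends to zero as $L\to\infty$. The claim follows from (H1) on $\{|W|\le L^2\}$.

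**Claim 3.** *There is at most one spanning surface symmetric about $\{t=0\}$.*

By Theorem 3.4 and Proposition 4.1, every such surface is $(F_\ell,t)$ for some $\ell$, with $F_\ell$ tame. Suppose that two values $\ell_1<\ell_2$ occur. Write $F_j=F_{\ell_j}$ and $\varepsilon=\ell_2-\ell_1$.

The translation $W\mapsto W+i\varepsilon$ lifts to a sheet-preserving isometry of flat surfaces
$$\iota:Z_{\ell_1}\cap\{t\ge0\}\longrightarrow Z_{\ell_2}\cap\{t\ge\varepsilon\}.$$
Define $\hat F_1=F_2\circ\iota$ on the upper half of $Z_{\ell_1}$, and extend it by reflection. By (2.2), the integrand of $I(F_2)$ is $2|\partial_tF_2|^2$. By Proposition 3.2, it is positive for $0<|t|<\varepsilon$. Hence
$$I(\hat F_1)<I(F_2).$$

Define $\hat F_2=F_1\circ\iota^{-1}$ on $Z_{\ell_2}\cap\{t\ge\varepsilon\}$. The set $Z_{\ell_2}\cap\{0\le t\le\varepsilon\}$ consists of two flat strips. Extend $\hat F_2$ over them so that it is independent of $t$, and then extend it by reflection. Since $|\partial_sF_1|=1$ along $t=0$, the integrand vanishes on the inserted strips. Hence
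$$I(\hat F_2)=I(F_1).$$

Both new maps are tame, so Claim 2 gives
$$I(F_1)\le I(\hat F_1)<I(F_2)\le I(\hat F_2)=I(F_1).$$
This contradiction completes the proof. ∎

## 5. Appendix. Basic geometry in $M$

In Fermi coordinates, $J_{rr}=-KJ$, with $J=1$ and $J_r=0$ at $r=0$. Sturm comparison gives
$$\cosh ar\le J\le\cosh br,\qquad a\tanh a|r|\le\operatorname{sgn}(r)\,\frac{J_r}{J}\le b\tanh b|r| . \tag{5.1}$$
Moreover $\operatorname{Hess}r=JJ_r\,d\sigma^2$, so $|r|$ is convex.

For unit speed rays $\beta_1,\beta_2$, the quantity $L_1+L_2-d(\beta_1(L_1),\beta_2(L_2))$ is nondecreasing in each variable. If the rays have distinct ideal endpoints, it is bounded, because $K\le-a^2$. So it has a finite limit as $L_1,L_2\to\infty$. This shows that $\delta$ is well defined. Shifting the origin of $\gamma_i$ changes the two limits in $\delta$ by opposite amounts, so $\delta$ does not depend on the origins.

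**Proposition 5.1.** *Let $\Gamma$ be a unit speed $C^2$ curve in $M$ with total absolute curvature $\eta$.*

1. *If $\Gamma$ is a compact arc and $\eta\le\pi/2$, then its length exceeds the distance between its endpoints by at most $\eta/a$.*
2. *Suppose that $\Gamma$ is defined on $\mathbb R$ and that $d(\Gamma(s),\beta(|s|))$ is bounded for some unit speed ray $\beta$. Then $\eta\ge\pi$.*

*Proof.* Let $\rho$ be a distance function or a Busemann function. Away from its center, $\rho$ is $C^2$ and satisfies $\operatorname{Hess}\rho\ge a(\langle\cdot,\cdot\rangle-d\rho^2)$. Write $(\rho\circ\Gamma)'=\cos\vartheta$ with $\vartheta\in[0,\pi]$. Then $(\cos\vartheta)'\ge a\sin^2\vartheta-|k|\sin\vartheta$. So wherever $0<\vartheta<\pi$,
$$\vartheta'\le|k|-a\sin\vartheta . \tag{5.2}$$

For (1), let $\rho$ be the distance to the initial point, so that $\vartheta$ starts at $0$. Integrate (5.2) over the intervals where $\vartheta>0$. This gives $\vartheta\le\pi/2$, so $\Gamma$ does not return to its initial point, and it gives $a\int\sin\vartheta\le\eta$. The excess of length is
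$$\int(1-\cos\vartheta)\le\int\sin\vartheta\le\eta/a .$$

For (2), let $\rho$ be the Busemann function of $\beta$. Then $\rho(\Gamma(s))=-|s|+O(1)$. So $\vartheta$ comes arbitrarily close to $0$ as $s\to-\infty$, and arbitrarily close to $\pi$ as $s\to+\infty$. By (5.2), $\eta\ge\pi$. ∎

## References

- [CHN] P. Collin, L. Hauswirth, M. H. Nguyen, *Construction of minimal annuli in $\widetilde{\mathrm{PSL}}_2$ via a variational method*, arXiv:2109.13136.
- [EL] A. Eremenko, E. Lundberg, *Quasi-exceptional domains*, arXiv:1405.7754.
- [GR] J. A. Gálvez, H. Rosenberg, *Minimal surfaces and harmonic diffeomorphisms from the complex plane onto certain Hadamard surfaces*, Amer. J. Math. 132 (2010).
- [Ha] R. Hamilton, *Harmonic maps of manifolds with boundary*, Lecture Notes in Math. 471, Springer, 1975.
- [HMR] L. Hauswirth, A. Menezes, M. Rodríguez, *On the characterization of minimal surfaces with finite total curvature in $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{PSL}}_2(\mathbb R,\tau)$*, arXiv:1604.07083.
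- [HNST] L. Hauswirth, B. Nelli, R. Sa Earp, E. Toubiana, *A Schoen theorem for minimal surfaces in $\mathbb H^2\times\mathbb R$*, Adv. Math. 274 (2015); arXiv:1111.0851.
- [HR] L. Hauswirth, H. Rosenberg, *Minimal surfaces of finite total curvature in $\mathbb H\times\mathbb R$*, Mat. Contemp. 31 (2006).
- [LLX] Q. Li, J. Liu, Y. Xu, *Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics*, arXiv:2609.18297.
- [Mi] Y. Minsky, *Harmonic maps, length, and energy in Teichmüller space*, J. Differential Geom. 35 (1992).
- [MR] F. Morabito, M. Rodríguez, *Saddle towers and minimal $k$-noids in $\mathbb H^2\times\mathbb R$*, J. Inst. Math. Jussieu 11 (2012).
- [Pa] T. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996).
- [Po] R. Ponte, *Minimal surfaces of finite total curvature in $\mathbb M^2\times\mathbb R$*, arXiv:1901.08046.
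- [Py] J. Pyo, *New complete embedded minimal surfaces in $\mathbb H^2\times\mathbb R$*, Ann. Global Anal. Geom. 40 (2011).
- [Sc] R. Schoen, *Uniqueness, symmetry, and embeddedness of minimal surfaces*, J. Differential Geom. 18 (1983).
- [SY] R. Schoen, S.-T. Yau, *Lectures on harmonic maps*, International Press, 1997.
- [Tr] M. Traizet, *Classification of the solutions to an overdetermined elliptic problem in the plane*, arXiv:1301.6927.
- [Wo] M. Wolf, *Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space*, J. Differential Geom. 33 (1991).
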